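\documentclass{amsart}
\usepackage{amsmath,amssymb,mathtools,tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\CAct}{\mathrm{CAct}}
\newcommand{\CAw}{\mathrm{CAct}_\omega}
\newcommand{\Seq}{\mathrm{Seq}}
\newcommand{\Wk}{\mathrm{W}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Cu}{\mathrm{D}}
\newcommand{\pd}{\partial}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title{Canonical Change Action Models: A Short Proof by Cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alvarez-Picallo and Ong associate with each cartesian category $\bC$ a
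canonical change action model $\CAw(\bC)$, and characterise it as a
relativised final coalgebra. We give a short, self-contained proof of this
theorem, based on reading a sequence of higher derivatives as a map of cubes
that commutes with taking faces. The proof shows more: $\CAw(\bC)$ is the
cofree change action model on $\bC$. The original formulation needs two
corrections, and we show that both are unavoidable.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A program can often respond to a change in its input by computing only the
resulting change in its output. Change actions \cite{AEPO}, which descend from
the change structures of Cai et al.\ \cite{CGRO}, treat this as a form of
differentiation. A monoid $\Delta A$ of changes acts on the values, and a
derivative of $f$ satisfies $f(a\oplus s)=f(a)\oplus\pd f(a,s)$. A
\emph{change action model} is a cartesian category in which change actions and
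derivatives have been chosen functorially, so that every map can be
differentiated repeatedly.

The main theorem of Alvarez-Picallo and Ong \cite[Section~6]{AO} has two
parts. First, for every cartesian category $\bC$, sequences $(f_0,f_1,\dots)$
of successive derivatives are the morphisms of a cartesian category
$\CAw(\bC)$, and shifting sequences makes this category a change action model.
Secondly, this model is a \emph{relativised final coalgebra}: each change
action model on $\bC$ has a unique homomorphism into it. Most of the original
argument goes into constructing the category. The identity and associativity
laws take three lexicographic inductions, and further inductions show that
composites, identities and projections are again sequences of derivatives.

We replace these calculations by three observations.
\begin{enumerate}
\item The argument of an $n$-th derivative is a cube, with coordinates indexed
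by the subsets of $\{1,\dots,n\}$. A sequence $(f_n)$ amounts to a map of
cubes that commutes with taking faces, and the higher-order chain rule is
ordinary composition of such maps. The category laws are then automatic.
\item Maps built from differential maps are differential, and their
derivatives are built in the same way. This one coinduction supplies all the
closure properties needed in both parts of the theorem.
\item In any model, the iterated tangent bundle $T^nX$ is an object of cubes,
whose face maps are natural in $X$. The universal homomorphism is therefore
$f\mapsto(T^nf)_n$, which is visibly functorial.
\end{enumerate}
The argument applies to any model equipped with a product-preserving functor
to $\bC$, so it proves cofreeness. It does not require $\Delta$ to preserve
products strictly.

The statement in \cite{AO} is not literally true, and we correct it in two
places. Uniqueness must be understood among functors over $\bC$, as the
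original proof tacitly assumes. Also, the defining equations of $\CAw(\bC)$
must be imposed on whole sequences, whereas \cite{AO} imposes them on leading
terms only. In Section~\ref{sec:compare} we give a counterexample for each
point. We also show there that our $\CAw(\bC)$ is the largest part of the
original category on which the shift defines a model, and that the unique
factorisation holds with the original category as codomain too.

\subsubsection*{Outline}
Section~\ref{sec:models} fixes the first-order notions, and
Section~\ref{sec:cubes} constructs the category of sequences. The two parts of
the main theorem are Theorems~\ref{thm:canonical} and~\ref{thm:final} in
Section~\ref{sec:omega}. Earlier work is discussed in
Section~\ref{sec:related}. The Appendix contains two routine verifications and
the details of the comparison with \cite{AO}.

\section{Change actions and their models}\label{sec:models}

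The notions in this section come from \cite{AO}. A \emph{cartesian category}
has chosen finite products, with terminal object $\top$. A functor $K$
\emph{preserves products} if the \emph{comparison maps}
$\pair{K\pi_1}{K\pi_2}:K(X\times Y)\to KX\times KY$ and $K\top\to\top$ are
invertible. (For strict preservation see Remark~\ref{rem:strict}.) Variables
range over generalised elements.

\begin{defi}
A \emph{change action} $A=(|A|,\Delta A,\oplus,+,0)$ in a cartesian category
$\bC$ consists of a monoid $(\Delta A,+,0)$ and a right action
$\oplus:|A|\times\Delta A\to|A|$. A \emph{differential map} $A\to B$ is a pair
of morphisms $f:|A|\to|B|$ and $f':|A|\times\Delta A\to\Delta B$ such that
\begin{equation}\label{eq:diff}
\begin{gathered}
f(a\oplus s)=f(a)\oplus f'(a,s),\\
f'(a,0)=0,\qquad f'(a,s+t)=f'(a,s)+f'(a\oplus s,t).
\end{gathered}
\end{equation}
\end{defi}

Pairs of this type, whether or not they satisfy \eqref{eq:diff}, compose by
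\[
(g,g')\circ(f,f')\coloneqq(g\circ f,\ g'\circ\pair{f\circ\pi_1}{f'}),
\]
with identities $(\Id,\pi_2)$. Finite products of change actions are formed
componentwise, with projections $(\pi_i,\pi_i\circ\pi_2)$, pairings
$(\pair fg,\pair{f'}{g'})$ and terminal maps $(!,!)$.

\begin{lem}\label{lem:first}
Under these operations, change actions and differential maps form a cartesian
category $\CAct(\bC)$. A pair that is inverse to a differential map is itself
a differential map.
\end{lem}
\begin{proof}
See Appendix~\ref{app:models}.
\end{proof}

Product-preserving functors preserve equations. Such a functor $K$ therefore
induces a functor $\CAct(K)$, which applies $K$ to all the data and
precomposes the images of $\oplus$, $+$, $0$ and $f'$ with inverse comparison
maps. Let $\varepsilon:\CAct(\bC)\to\bC$ send $A$ to $|A|$ and $(f,f')$ to
$f$.

\begin{defi}
A \emph{change action model} on a cartesian category $\bM$ is a
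product-preserving functor $\alpha:\bM\to\CAct(\bM)$ with
$\varepsilon\circ\alpha=\Id$. A \emph{homomorphism}
$(\bM,\alpha)\to(\bM',\alpha')$ is a product-preserving functor $K$ with
$\alpha'\circ K=\CAct(K)\circ\alpha$.
\end{defi}

In a model we write $\alpha X=(X,\Delta X,\oplus,+,0)$ and
$\alpha f=(f,\pd f)$. The \emph{tangent bundle functor} is
$TX\coloneqq X\times\Delta X$, $Tf\coloneqq\pair{f\circ\pi_1}{\pd f}$. It
preserves products, because $\alpha$ and $A\mapsto|A|\times\Delta A$ do, and
$\pi_1:T\to\Id$ is natural. Functoriality of $\alpha$ says that
$\pd\,\Id=\pi_2$ and $\pd(g\circ f)=\pd g\circ Tf$. By iteration,
\begin{equation}\label{eq:chain}
\pd^n(g\circ f)=\pd^ng\circ T^nf .
\end{equation}

\section{Higher-order derivatives: the cubical view}\label{sec:cubes}

\subsection{The category $\Seq(\bC)$}

Fix a cartesian category $\bC$, and let $A=(A_i)_{i\ge0}$ be a sequence of its
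objects. Finite products of sequences are taken termwise. We put
\[
\Pi A\coloneqq(A_{i+1})_{i\geq0},\qquad TA\coloneqq A\times\Pi A,\qquad
\Cu_nA\coloneqq\prod_{S\subseteq[n]}A_{|S|},
\]
where $[n]=\{1,\dots,n\}$. An element $x=(x_S)_{S\subseteq[n]}$ of $\Cu_nA$ is
an \emph{$n$-cube} of $A$, and $x_{[n]}$ is its \emph{top coordinate}. We
identify any $k$-element set of integers with $[k]$ by the increasing
bijection. Thus the \emph{face} $x|_S\coloneqq(x_R)_{R\subseteq S}$ is an
$|S|$-cube.

An $(n+1)$-cube $x$ of $A$ is the same as an $n$-cube of $TA$, namely the one
with coordinates
\begin{equation}\label{eq:split}
(x_S,\ x_{S\cup\{1\}}),\qquad S\subseteq\{2,\dots,n+1\}.
\end{equation}
We bracket the products accordingly, so that $\Cu_0A=A_0$ and
$\Cu_{n+1}A=\Cu_n(TA)$.

\begin{defi}
A \emph{pre-$\omega$-differential map} $f:A\to B$ is any sequence of morphisms
$f_n:\Cu_nA\to B_n$. We write $f(x)$ for $f_n(x)$, and define
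$\bar f:\Cu_nA\to\Cu_nB$, for each $n$, by
\[
\bar f(x)_S\coloneqq f(x|_S).
\]
\end{defi}

\begin{exa}
The $2$-cube $x=((a,b),(c,d))$ has $x_{\{1\}}=b$ and $x_{\{2\}}=c$, and
\[
\bar f(x)=\big((f_0(a),f_1(a,b)),\ (f_1(a,c),f_2(x))\big).
\]
\end{exa}

\begin{lem}\label{lem:faces}
The assignment $f\mapsto\bar f$ is a bijection onto the families of morphisms
$F:\Cu_nA\to\Cu_nB$ $(n\ge0)$ that commute with faces, in the sense that
$F(x)|_S=F(x|_S)$. Its inverse takes top coordinates.
\end{lem}
\begin{proof}
Both $\bar f(x)|_S$ and $\bar f(x|_S)$ have $R$-coordinate $f(x|_R)$, and the
top coordinate of $\bar f(x)$ is $f(x)$. Conversely, if $F$ commutes with
faces, then $F(x)_S$ is the top coordinate of $F(x)|_S=F(x|_S)$.
\end{proof}

Families that commute with faces include the identities and are closed under
composition and inversion. So sequences and pre-$\omega$-differential maps
form a category $\Seq(\bC)$, in which
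\[
\Id(x)=x_{[n]},\qquad(g\circ f)(x)=g(\bar f(x)),
\]
and $f$ is invertible exactly when $\bar f$ is invertible for every $n$.

Define $\pi_1:A\times B\to A$ and $\pi_2:A\times B\to B$ by projecting the top
coordinate. Then $(\pi_i\circ h)_n=\pi_i\circ h_n$. Hence $\Seq(\bC)$ is
cartesian, with termwise pairing and terminal object $(\top,\top,\dots)$. The
\emph{leading term} functor $U:\Seq(\bC)\to\bC$, given by $UA=A_0$ and
$Uf=f_0$, preserves products strictly.

\subsection{The shift as a derivative}

For $f:A\to B$ in $\Seq(\bC)$, define $\pd f:TA\to\Pi B$ by
$(\pd f)_n\coloneqq f_{n+1}$, and put
$Tf\coloneqq\pair{f\circ\pi_1}{\pd f}$.

\begin{lem}\label{lem:rules}
$T$ is an endofunctor of $\Seq(\bC)$, and the following rules hold, the last
one for invertible $u$:
\begin{equation}\label{eq:rules}
\begin{gathered}
\pd\,\Id=\pi_2,\qquad \pd\pi_i=\pi_i\circ\pi_2,\qquad \pd\,!={!},\qquad
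\pd\pair fg=\pair{\pd f}{\pd g},\\
\pd(g\circ f)=\pd g\circ Tf,\qquad \pd(u^{-1})=\pi_2\circ(Tu)^{-1}.
\end{gathered}
\end{equation}
\end{lem}
\begin{proof}
See Appendix~\ref{app:cubes}.
\end{proof}

\section{$\omega$-change actions and the final coalgebra}\label{sec:omega}

\subsection{The canonical model}

\begin{defi}\label{def:omega}
A \emph{tower} is a sequence $A$ together with, for each $j\ge0$, a change
action $(\Pi^jA,\Pi^{j+1}A,\oplus_j,+_j,0_j)$ in $\Seq(\bC)$, called its
\emph{level~$j$}. The tower $\Pi A$ is obtained by dropping level $0$. Finite
products of towers are formed level by level, so $\Pi$ commutes with them and
$TA=A\times\Pi A$ is a tower.

A \emph{map of towers} $f:A\to B$ is any morphism between the underlying
sequences. It is \emph{differential} if $(f,\pd f)$ is a differential map from
level $0$ of $A$ to level $0$ of $B$. It is \emph{$\omega$-differential} if
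$\pd^nf:T^nA\to\Pi^nB$ is differential for all $n\ge0$. An
\emph{$\omega$-change action} is a tower whose \emph{structure maps}
$\oplus_j,+_j,0_j$ are all $\omega$-differential.
\end{defi}

\noindent\emph{Notation.} Let $\cG$ be a class of maps of towers. We write
$\cG^*$ for the least class that contains $\cG$ and all identities,
projections and terminal maps of towers, and is closed under composition,
pairing, and inversion of maps that are invertible in $\Seq(\bC)$.

\begin{lem}[Coinduction]\label{lem:coind}
Suppose that each $f\in\cG$ is differential and has $\pd f\in\cG^*$. Then
every map in $\cG^*$ is $\omega$-differential.
\end{lem}
\begin{proof}
By \eqref{eq:rules}, the assignment $f\mapsto(f,\pd f)$ takes each operation
generating $\cG^*$ to the corresponding operation on pairs. So all maps in
$\cG^*$ are differential, by Lemma~\ref{lem:first} applied in $\Seq(\bC)$. The
right-hand sides in \eqref{eq:rules} are built by these same operations from
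the constituent maps and their derivatives. By structural induction, $\cG^*$
is therefore closed under $\pd$.
\end{proof}

\begin{thm}[Canonical model]\label{thm:canonical}
The $\omega$-change actions and $\omega$-differential maps form a cartesian
category $\CAw(\bC)$, with composition and products computed in $\Seq(\bC)$.
It carries the change action model
\[
\gamma A\coloneqq(A,\Pi A,\oplus_0,+_0,0_0),\qquad
\gamma f\coloneqq(f,\pd f).
\]
\end{thm}
\begin{proof}
Let $\cG$ be the class of all $\omega$-differential maps. It is closed under
$\pd$, so $\cG^*=\cG$ by Lemma~\ref{lem:coind}. The structure maps of a finite
product of $\omega$-change actions lie in $\cG^*$, so the product is an
$\omega$-change action. Hence $\CAw(\bC)$ is a cartesian category.

If $A$ is an $\omega$-change action, so is $\Pi A$. Thus all entries of
$\gamma A$ and $\gamma f$ belong to $\CAw(\bC)$, and they satisfy the required
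equations by Definition~\ref{def:omega}. By \eqref{eq:rules}, $\gamma$ is a
functor that preserves products strictly. Clearly
$\varepsilon\circ\gamma=\Id$.
\end{proof}

\subsection{Finality}

\noindent\emph{Assumption.} In this subsection $(\bM,\alpha)$ is any change
action model and $H:\bM\to\bC$ is any product-preserving functor. For
$g:X\to Y$ in $\bM$ and an element $t$ of $HX$, we abbreviate $(Hg)(t)$ to
$g(t)$.

\begin{lem}\label{lem:lift}
There is exactly one product-preserving functor $K:\bM\to\Seq(\bC)$ such that,
for all $f:X\to Y$ in $\bM$,
\begin{equation}\label{eq:hom}
U\circ K=H,\qquad \Pi KX=K\Delta X,\qquad \pd(Kf)\circ\varphi_X=K(\pd f),
\end{equation}
where $\varphi_X\coloneqq\pair{K\pi_1}{K\pi_2}:KTX\to TKX$.
\end{lem}
\begin{proof}
\emph{Uniqueness.} The equations force $(KX)_i=H\Delta^iX$ and $(Kf)_0=Hf$,
and on $n$-cubes they give $(Kf)_{n+1}\circ\overline{\varphi_X}=(K\pd f)_n$.
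Here $\overline{\varphi_X}$ is invertible and involves only the terms of
$K\pi_1$ and $K\pi_2$ of index at most $n$. By induction on $n$, the term
$(Kf)_n$ is determined for every $f$.

\emph{Existence.} Put $KX\coloneqq(H\Delta^iX)_{i\ge0}$. Number the copies of
$T$ in $T^n$ from the inside out. For $S\subseteq[n]$ with $|S|=k$, let
$\rho_S:T^n\to T^k$ be the natural transformation that deletes the copies
outside $S$ by means of $\pi_1:T\to\Id$. Define
\[
\theta=\theta_n^X:HT^nX\to\Cu_n(KX),\qquad
\theta(t)_S\coloneqq(\pd^k\Id_X)(\rho_St).
\]
Deleting copies in two stages is the same as deleting them at once, by
naturality of $\pi_1$. This gives the first of the equations
\begin{equation}\label{eq:theta}
\theta(t)|_S=\theta(\rho_St),\qquad
\theta(T^nf(t))_S=(\pd^kf)(\rho_St).
\end{equation}
The second follows from naturality of $\rho_S$ and \eqref{eq:chain}.

Now let $t$ be an element of $HT^{n+1}X=HT^n(TX)$, and read
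$\theta^X_{n+1}(t)$ as an $n$-cube of $TKX$, as in \eqref{eq:split}. With
$\rho_S$ taken at the object $TX$, its $S$-coordinate is
\begin{equation}\label{eq:step}
\begin{aligned}
&\big((\pd^k\Id_X\circ T^k\pi_1)(\rho_St),\ (\pd^{k+1}\Id_X)(\rho_St)\big)\\
&\qquad=\big((\pd^k\pi_1)(\rho_St),\ (\pd^k\pi_2)(\rho_St)\big)\\
&\qquad=\big(\theta^X_n(T^n\pi_1(t))_S,\
        \theta^{\Delta X}_n(T^n\pi_2(t))_S\big),
\end{aligned}
\end{equation}
by \eqref{eq:chain}, $\pd\,\Id=\pi_2$ and \eqref{eq:theta}. Up to regrouping
coordinates, $\theta^X_{n+1}$ is thus a comparison map of the
product-preserving functor $HT^n$, followed by
$\theta_n^X\times\theta_n^{\Delta X}$. Since $\theta_0^X=\Id$, every $\theta$
is invertible.

We may therefore define $Kf$ by $(Kf)_n(\theta t)\coloneqq(\pd^nf)(t)$. By
\eqref{eq:theta},
\[
\overline{Kf}(\theta t)_S=(Kf)(\theta(\rho_St))=(\pd^kf)(\rho_St)
=\theta(T^nf(t))_S .
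\]
In other words, on $n$-cubes,
\begin{equation}\label{eq:conj}
\overline{Kf}=\theta\circ HT^nf\circ\theta^{-1}.
\end{equation}
Each $HT^n$ is a functor with invertible comparison maps, so by
Lemma~\ref{lem:faces} the same is true of $K$. The first two equations of
\eqref{eq:hom} hold by construction. Finally, \eqref{eq:step} and
\eqref{eq:conj} say that
$\overline{\varphi_X}\circ\theta_n^{TX}=\theta_{n+1}^X$. Hence both
$\pd(Kf)\circ\varphi_X$ and $K(\pd f)$ send $\theta_n^{TX}(t)$ to
$(\pd^{n+1}f)(t)$.
\end{proof}

\begin{thm}[Cofreeness and relativised finality]\label{thm:final}
For every change action model $(\bM,\alpha)$ and product-preserving functor
$H:\bM\to\bC$, there is exactly one homomorphism
$K:(\bM,\alpha)\to(\CAw(\bC),\gamma)$ with $U\circ K=H$:
\[
\begin{tikzcd}
\bM\arrow[r,"\alpha"]\arrow[d,"K"']&\CAct(\bM)\arrow[d,"\CAct(K)"]\\
\CAw(\bC)\arrow[r,"\gamma"']&\CAct(\CAw(\bC)).
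\end{tikzcd}
\]
In particular, every change action model $\alpha$ on $\bC$ has exactly one
homomorphism $\alpha_\omega:\bC\to\CAw(\bC)$ with $U\circ\alpha_\omega=\Id$.
\end{thm}
\begin{proof}
The functor into $\Seq(\bC)$ that underlies such a homomorphism satisfies
\eqref{eq:hom}, so it is the functor $K$ of Lemma~\ref{lem:lift}. Level $j$ of
the tower $KX$ is level $0$ of $\Pi^jKX=K\Delta^jX$, which the square forces
to be $\CAct(K)(\alpha\Delta^jX)$. This proves uniqueness.

For existence, take $K$ from Lemma~\ref{lem:lift} and give $KX$ these levels,
so that $\Pi KX=K\Delta X$ as towers. Let $\cG$ consist of all the maps $Kf$.
They are differential, because $(Kf,\pd Kf)=\CAct(K)(\alpha f)$ by
\eqref{eq:hom}. The class $\cG^*$ contains the comparison maps of $K$ and
their inverses. It therefore contains $\pd Kf=K(\pd f)\circ\varphi_X^{-1}$ and
all structure maps of $KX$. By Lemma~\ref{lem:coind}, every map in $\cG^*$ is
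$\omega$-differential. So $K$ is a product-preserving functor into
$\CAw(\bC)$. The square commutes on objects by the choice of levels, and on
morphisms by \eqref{eq:hom}.
\end{proof}

\subsection{Comparison with the original formulation}\label{sec:compare}

The proof is now complete. It remains to justify the two corrections mentioned
in the Introduction.

The first is the condition $U\circ\alpha_\omega=\Id$. It is missing from the
statement in \cite{AO}, but the proof there uses it, in the step
$(\beta(\pd^nf))_0=\pd^nf$. It cannot be dropped, because the constant functor
at the terminal tower is also a homomorphism.

The second concerns Definition~\ref{def:omega}, which imposes the monoid laws,
the action laws and \eqref{eq:diff} as equations in $\Seq(\bC)$. Let
$\Wk(\bC)$ be defined like $\CAw(\bC)$, except that only the images of these
equations under $U$ are required. As Proposition~\ref{prop:compare} confirms,
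this is the definition printed in \cite{AO}. It is too weak for $\gamma$ to be
well defined.

\begin{exa}
Work in finite sets. Let $A_j=\mathbb Z/2$, $\oplus_j=\pi_1$ and $0_j=0$, and
let $+_j$ add the two entries of the top coordinate. The actions are trivial,
so a sequence $f$ between powers of $A$ meets the conditions of $\Wk(\bC)$
exactly when each $f_{n+1}$ is additive in the block of coordinates
$(x_S)_{S\ni n+1}$. The structure maps have this property, so $A$ is an object
of $\Wk(\bC)$. Define a morphism $f:A\to A$ of $\Wk(\bC)$ by
\[
f_2((a,b),(c,d))=c,\qquad f_n=0\quad(n\ne2).
\]
The map $\pd f\circ\pair{\Id}{0_0\circ{!}}$ sends the $1$-cube $(a,c)$ to
$f_2((a,0),(c,0))=c$, so it is not zero. Thus $(f,\pd f)$ violates the second
equation of \eqref{eq:diff}, and is not a morphism of $\CAct(\Wk(\bC))$.
\end{exa}

Passing to $\CAw(\bC)$ discards only what must be discarded, and does not
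weaken the universal property.

\begin{prop}\label{prop:compare}\leavevmode
\begin{enumerate}
\item $\Wk(\bC)$ is a cartesian category. It is the category of
$\omega$-change actions defined in \cite[Section~6]{AO}, with the same
composition and products.
\item $\CAw(\bC)$ is the largest cartesian subcategory of $\Wk(\bC)$ on which
the formulas for $\gamma$ define a change action model.
\item Existence and uniqueness in Theorem~\ref{thm:final} also hold among
product-preserving functors $K:\bM\to\Wk(\bC)$, when the square is read as an
equality of tuples.
\end{enumerate}
\end{prop}
\begin{proof}
See Appendix~\ref{app:omega}.
\end{proof}

\section{Related work, future directions and conclusions}\label{sec:related}

The theorem, and the idea of the construction, are due to Alvarez-Picallo and
Ong \cite{AO}. So is the reading of \eqref{eq:diff} as functoriality, which we
use in Appendix~\ref{app:models}. Our uniqueness argument is theirs, adapted
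to non-strict functors. Their paper also has separate statements on
exponentials in $\CAw(\bC)$ and on a limit presentation, which we neither use
nor address. Change action models are developed further in \cite{A,AL}.

The closest other work is Lemay's construction of cofree cartesian
differential categories \cite{L}, an alternative to the Fa\`a di Bruno
construction \cite{CS,C,GL}. His category of pre-$\mathsf D$-sequences is the
full subcategory of $\Seq(\bC)$ on the constant sequences. He also uses the
shift as derivative, relies on \eqref{eq:chain}, and builds a category of
unconstrained sequences before imposing axioms. To obtain the category laws he
first proves $T$ functorial, through a series of identities for left and right
actions of $\bC$ on sequences. Lemma~\ref{lem:faces} makes that step
unnecessary. The duals of Kelly's general constructions \cite{K} produce
cofree coalgebras of suitable copointed endofunctors as limits. That route
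would still leave the identification of the limit with a category of sequences
to be done.

Our tools are standard. Subsets index higher tangent maps in the cubic
calculus of Bertram and Haut \cite{B,BH}, and Hartmann \cite{H} derives a
discrete chain rule on Boolean cubes. The maps $\rho_S$ are the face operators
of Godement's standard construction \cite{G}; other simplicial structure on
iterated tangent functors is studied in \cite{CL}. In this language,
Lemma~\ref{lem:faces} expresses that $(\Cu_nA)_n$ is the cofree augmented
semi-simplicial object on $A$, and $T$ is d\'ecalage. Lemma~\ref{lem:coind} is
an instance of coinduction up to context \cite{S,R}. The contribution of this
paper is to combine these tools into a proof of the theorem, and to determine
the formulation in which it holds.

The particular equations \eqref{eq:diff} entered the argument only through
Lemma~\ref{lem:first} and their preservation by product-preserving functors.
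It would be interesting to see which other notions of derivative admit the
same short construction of cofree models.

\appendix

\section{Supplementary materials for Section~\ref{sec:models}}
\label{app:models}

\begin{proof}[Proof of Lemma~\ref{lem:first}]
The generalised elements of a change action, with any fixed domain, form a
category. Its objects are the elements $a$ of $|A|$ and its arrows are the
pairs $(a,s):a\to a\oplus s$. The identities are $(a,0)$, and $(a,s)$ followed
by $(a\oplus s,t)$ is $(a,s+t)$.

A pair $(f,f')$ acts on these categories by $a\mapsto f(a)$ and
$(a,s)\mapsto(f(a),f'(a,s))$, and is determined by this action. The equations
\eqref{eq:diff} say exactly that the action preserves targets, identities and
composites, that is, that it is a functor. Finite products of change actions
give product categories. Identities, composition, projections, pairing and
terminal maps of pairs act as the usual ones. Functors are closed under all
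these operations, and satisfy the laws of a cartesian category. Lastly, the
inverse of a functor that is bijective on objects and arrows is a functor.
\end{proof}

\section{Supplementary materials for Section~\ref{sec:cubes}}
\label{app:cubes}

\begin{proof}[Proof of Lemma~\ref{lem:rules}]
The top coordinate of an $(n+1)$-cube is the second entry of the top
coordinate of the $n$-cube \eqref{eq:split}. This gives the rules for $\Id$
and $\pi_i$. The rules for $!$ and pairing hold termwise.

Let $x$ be an $(n+1)$-cube of $A$, read as an $n$-cube of $TA$. The map
$\overline{\pi_1}$ takes the first entry of every coordinate. So for
$S\subseteq\{2,\dots,n+1\}$,
\[
\overline{Tf}(x)_S=\big(f(x|_S),\ f(x|_{S\cup\{1\}})\big),
\]
where the faces on the right are those of the $(n+1)$-cube. By
\eqref{eq:split}, this says that $\overline{Tf}$ on $n$-cubes is $\bar f$ on
$(n+1)$-cubes. Hence $T$ is a functor and $\pd(g\circ f)=\pd g\circ Tf$.
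Applying this to $u^{-1}\circ u=\Id$ gives the last rule.
\end{proof}

\section{Supplementary materials for Section~\ref{sec:omega}}
\label{app:omega}

\begin{proof}[Proof of Proposition~\ref{prop:compare}]
(1) Since $U$ preserves products, Lemma~\ref{lem:coind} and the first
paragraph of the proof of Theorem~\ref{thm:canonical} remain valid when all
equations are imposed after applying $U$; one then uses Lemma~\ref{lem:first}
in $\bC$. So $\Wk(\bC)$ is a cartesian category. We now match it with the
notation of \cite{AO}.

Because $\Pi$ commutes with products, $T^{n+1}A=T^nA\times T^n\Pi A$. Hence
$\Cu_nA=UT^nA$ satisfies $\Cu_{n+1}A=\Cu_nA\times\Cu_n\Pi A$, the recursion
that defines the derivative space in \cite{AO}. The second factor holds the
coordinates with $n+1\in S$. The maps written there as $\pi_2^{(n)}$ and
$\pi_1^{\langle n\rangle}$ are the top coordinate and $\overline{\pi_1}$. So
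identities, projections and pairings agree with ours, and the derivative
sequence
$\mathbf Df=(\pair{f_n\circ\pi_1^{\langle n\rangle}}{f_{n+1}})_n$ is $Tf$. The
composite in \cite{AO} has $n$-th term $g_n\circ(\mathbf D^nf)_0$. By
Appendix~\ref{app:cubes}, $(T^nf)_0$ is $\bar f$ on $n$-cubes, so composition
agrees too.

On objects, \cite{AO} requires that the image under $U$ of each level be a
change action, and that $\oplus_j$ and $+_j$ satisfy the condition on
morphisms. That condition is that each $(f_n,f_{n+1})=(U\pd^nf,U\pd^{n+1}f)$ be
a differential map between the images under $U$ of level $0$ of $T^nA$ and of
$\Pi^nB$.\footnote{We correct two evident misprints in \cite{AO}. The
recursion for the source change action should be
$\mathbf D(\widehat A,j+1)=\mathbf D(\widehat A,j)\times
\mathbf D(\Pi\widehat A,j)$, as its stated carrier requires, and
$\Pi\widehat A$ should shift the zeros as well.}
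These are the conditions defining $\Wk(\bC)$, except that \cite{AO} records
only the leading term $z_j$ of each zero $0_j$. This makes no difference. The
terms of $0_j$ have terminal domains, so the second equation of
\eqref{eq:diff} forces $(0_j)_n=z_{j+n}\circ{!}$. Conversely, this sequence
meets the condition on morphisms, since a constant with derivative zero
satisfies \eqref{eq:diff}.

(2) Applying $U$ to the equations shows that $\CAw(\bC)$ is a subcategory of
$\Wk(\bC)$, and it has the stated property by Theorem~\ref{thm:canonical}. Let
$\mathbf E$ be any subcategory, closed under the chosen cartesian structure,
on which $\gamma$ is a model. Then $\mathbf E$ is closed under $\Pi$ and
$\pd$. For $A$ in $\mathbf E$, each $\gamma(\Pi^jA)$ is a change action in
$\mathbf E$, hence in $\Seq(\bC)$. So $A$ is a tower whose structure maps lie
in $\mathbf E$. Every map $f$ of $\mathbf E$ is differential, since $\gamma f$
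is a differential map, and hence $\omega$-differential by closure under $\pd$.
Thus $\mathbf E\subseteq\CAw(\bC)$.

(3) Existence follows from the inclusion $\CAw(\bC)\subseteq\Wk(\bC)$. The
uniqueness arguments in Lemma~\ref{lem:lift} and Theorem~\ref{thm:final} use
none of the equations of Definition~\ref{def:omega}, so they apply unchanged.
\end{proof}

\begin{rem}\label{rem:strict}
Theorem~\ref{thm:final} also holds if all functors are required to preserve
the chosen products strictly. Indeed, $\gamma$ and $U$ are strict. If $\alpha$
and $H$ are strict, then $K(X\times Y)=KX\times KY$ and $K\top=\top$ as
sequences. Moreover $\pd(\pi_i\circ g)=\pi_i\circ\pd g$ in $\bM$, so
\[
(K\pi_i)(\theta t)=(\pd^n\pi_i)(t)=\pi_i\big((\pd^n\Id)(t)\big)
=\pi_i\big(\theta(t)_{[n]}\big).
\]
Thus $K\pi_i=\pi_i$. The levels $\CAct(K)(\alpha\Delta^jX)$ then preserve
products strictly as well, so $K$ is strict. In this case $\varphi_X=\Id$, and
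$\theta^X_{n+1}=\overline{\varphi_X}\circ\theta_n^{TX}$ shows that
$\theta=\Id$. For $H=\Id$ we recover the formula
$\alpha_\omega(f)=(f,\pd f,\pd^2f,\dots)$ of \cite{AO}.
\end{rem}

\end{document}
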